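\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RPZ}{\mathbb{R}^+_0}
\newcommand{\oo}{\operatorname{o}}
\newcommand{\HALT}{\mathrm{HALT}^1_{T(n)}}

\title{Verifying Time Complexity of One-Tape Turing Machines:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Gajser proved that one can decide whether a given one-tape Turing machine runs in time $T(n)$, provided that $T$ is manageable and $n\log n/T(n)$ computably converges to $\infty$. We give a short, self-contained proof. The algorithm runs the machine on longer and longer inputs and records the crossing sequences it sees in a weighted graph. If the inputs of length at most $m$ yield at most $m/2$ vertices, then the graph already describes all inputs, and the answer can be read from it.

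The proof needs no explicit bound on the length of crossing sequences and no finite automata. It also gives a little more: computable convergence can be replaced by the plain condition $T(n)=\oo(n\log n)$.

\section{Introduction}

Suppose we are handed a Turing machine with the claim that it never makes more than $5n+7$ steps on an input of length $n$. If the claim is false, testing will expose it sooner or later. But if it is true, when may we stop testing?

For multi-tape machines no algorithm can tell. For one-tape machines, Gajser~\cite[Theorem~4.7]{gajser} showed that the claim can be decided, and that the same holds for every manageable bound $T$ such that $n\log n/T(n)$ computably converges to $\infty$ (both notions are defined in Section~\ref{prelim}). He also showed that the problem is undecidable if $T(n)=\Omega(n\log n)$ and $T(n)\geq n+1$ for all $n$.

His algorithm first computes a bound on the length of crossing sequences from an inequality of Kobayashi~\cite{kobayashi}. It then finds the pieces from which inputs can be assembled, by simulating the machine on a piece between two prescribed crossing sequences. Next it builds a finite automaton, by induction over sets of crossing sequences, to check that every input is assembled from these pieces. Only then does it compare running times with $T$. Can we do without the first three stages?

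We can, if we let the machine supply the pieces itself. Every computation, \emph{finished or not}, is recorded as a weighted walk whose inner vertices are crossing sequences. In the union of these walks, every walk from the first vertex to the last comes from a real computation (Lemma~\ref{splice}). One step of the machine creates at most one new vertex, and this gives a simple answer to our opening question: stop when the inputs of length at most $m$ have produced at most $m/2$ vertices (Lemma~\ref{stop}). What remains is a question about walks in a finite graph (Lemma~\ref{walks}). These three lemmas are the whole proof of Theorem~\ref{main}, which contains Gajser's theorem.

The tools are classical, and we prove all that we use. Splicing computations at equal crossing sequences is due to Hennie~\cite{hennie}. Taking crossing sequences as the states of a graph or automaton is standard; see Pighizzini~\cite{pighizzini}, or Tadaki, Yamakami and Lin~\cite{tyl} for a version that counts computations. Trakhtenbrot~\cite{trakhtenbrot} and Hartmanis~\cite{hartmanis} proved that time $\oo(n\log n)$ forces crossing sequences to be bounded. Lemma~\ref{stop}(a) is their argument, close to its form in~\cite[Theorem~3]{pighizzini}. Lemma~\ref{walks} is the usual decomposition into a short walk and short cycles behind Parikh's theorem~\cite{parikh} for regular languages; see To~\cite{to}. Our contribution is to build the graph from observed computations and to stop by counting its vertices.

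The closest earlier work is Gajser's own. Besides~\cite{gajser}, it includes the journal version~\cite{journal}, a dissertation~\cite{thesis}, and a study of the complexity of verifying linear bounds~\cite{linear}. As we recall them, the last two treat nondeterministic machines, use crossing sequences of unfinished computations, and rest on a compactness theorem that reduces a time bound to conditions on short inputs and short parts of inputs. We claim no novelty for those ideas. We did not have the full texts of~\cite{journal,thesis,linear} at hand, so the detailed comparison above is with~\cite{gajser}.

\section{Preliminaries}
\label{prelim}

\paragraph{Basic notation.}
We write $\NN=\{0,1,2,\ldots\}$, $\RPZ$ for the non-negative reals, $\epsilon$ for the empty word and $|w|$ for the length of a word or sequence $w$. A function $f$ \emph{computably converges to $\infty$} if there is a computable map $K\mapsto n_K$ on $\NN$ such that $f(n)\geq K$ whenever $n\geq n_K$. If $n\log n/T(n)$ has this property, then in particular $T(n)=\oo(n\log n)$.

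\paragraph{Model used.}
A \emph{one-tape Turing machine} is deterministic and has a single read-write tape, infinite in both directions. An input of length $n$ occupies cells $1,\ldots,n$, the other cells are blank, and the head starts on cell $1$. The machine \emph{runs in time $T(n)$} if it makes at most $T(|w|)$ steps on every input $w$. For a fixed function $T:\NN\to\RPZ$, the problem $\HALT$ asks whether a given one-tape machine runs in time $T(n)$.

\paragraph{Manageable functions.}
Call a pair $(n,t)\in\NN^2$ \emph{violating} if $t>T(n)$. The function $T$ is \emph{manageable}~\cite{gajser} if there is an algorithm that, given $k\geq0$, positive integers $A_0,\ldots,A_k$ and non-negative integers $B_0,\ldots,B_k$, decides whether the set
\begin{equation}
\label{linearset}
\bigl\{(A_0,B_0)+x_1(A_1,B_1)+\cdots+x_k(A_k,B_k);\ x_1,\ldots,x_k\in\NN\bigr\}
\end{equation}
contains a violating pair. The case $k=0$ lets us compute $\lfloor T(n)\rfloor$ for $n\geq1$. The single number $\lfloor T(0)\rfloor$ can be built into an algorithm.

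\paragraph{Graphs.}
An \emph{edge} $u\xrightarrow{c}v$ is a triple of two vertices $u,v$ and a \emph{weight} $c\in\NN$. A \emph{graph} is a set of edges, and its vertices are their endpoints. Walks may repeat vertices and edges. A \emph{cycle} is a closed walk with at least one edge.

\section{One-tape machines}

This section proves the following theorem. By the remark on computable convergence in Section~\ref{prelim}, it implies~\cite[Theorem~4.7]{gajser}.

\begin{theorem}
\label{main}
If $T:\NN\to\RPZ$ is manageable and $T(n)=\oo(n\log n)$, then $\HALT$ is decidable.
\end{theorem}

We first turn computations into walks. Fix a one-tape machine $M$ with $q\geq2$ states.

\paragraph{Crossing sequences.}
A \emph{run} is an input of length $n\geq1$ together with the first $t\geq0$ steps of $M$ on it. The machine need not have halted after these steps. The \emph{size} of the run is $(n,t)$. Thus $M$ runs in time $T(n)$ iff it makes at most $T(0)$ steps on $\epsilon$ and no run has a violating size.

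For $1\leq i\leq n$, the \emph{crossing sequence} $s_i$ of the run lists, in order, the states entered by those of its steps that cross the boundary between cells $i$ and $i+1$. These $n$ boundaries cut the tape into $n+1$ pieces, the first and the last of which are infinite. Let $t_0,\ldots,t_n$ be the numbers of steps that begin in these pieces, from left to right. Then
\begin{equation}
\label{time}
t=t_0+\cdots+t_n\geq|s_1|+\cdots+|s_n|.
\end{equation}
The \emph{trace} of the run is the walk
$$\alpha\xrightarrow{t_0}s_1\xrightarrow{t_1}s_2\xrightarrow{t_2}\cdots\xrightarrow{t_{n-1}}s_n\xrightarrow{t_n}\omega,$$
where $\alpha$ and $\omega$ are two special vertices.

Let $G$ be the graph formed by the edges of all traces. For $m\geq1$, let $G_m\subseteq G$ be formed by the edges of the traces of runs on inputs of length at most $m$. A \emph{route} is a walk in $G$ from $\alpha$ to $\omega$. Its \emph{size} is $(n,t)$ if it has $n$ inner vertices, counted with repetition, and total weight $t$. The trace of a run is a route of the same size as the run. The first lemma gives the converse.

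\begin{lemma}
\label{splice}
Every route is the trace of a run.
\end{lemma}

\begin{proof}
We first splice two runs. Let $\rho$ and $\rho'$ be runs on inputs $xy$ and $x'y'$, with $x$ and $x'$ non-empty, that have the same crossing sequence $s$ at the boundary after $x$ and after $x'$, respectively. Cut each run into $|s|+1$ phases by ending a phase after every step that crosses this boundary. The last phase may be empty. Odd phases read and write only to the left of the boundary, and even phases only to the right. For $r\geq1$, phase $r+1$ begins next to the boundary, in the $r$-th state of $s$.

On input $xy'$, perform phase 1 of $\rho$, phase 2 of $\rho'$, phase 3 of $\rho$, and so on up to phase $|s|+1$. By induction, each phase finds the state, the head position relative to the boundary, and the contents of its own side exactly as in the run it was taken from. So all steps are legal, and we get a run that makes the steps of $\rho$ on the left and those of $\rho'$ on the right. Its trace follows the trace of $\rho$ up to the chosen occurrence of $s$, and the trace of $\rho'$ from the chosen occurrence of $s$ on.

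Now let $e_0e_1\cdots e_n$ be a route. Some trace begins with $e_0$, because $e_0$ leaves $\alpha$. If some trace begins with $e_0\cdots e_{i-1}$, where $1\leq i\leq n$, splice it at the end of $e_{i-1}$ with a trace that contains $e_i$. The result begins with $e_0\cdots e_i$. For $i=n$ it is the given route, because $e_n$ ends in $\omega$.
\end{proof}

The next lemma tells us when to stop testing, and that this moment will come.

\begin{lemma}
\label{stop}
\leavevmode
\begin{enumerate}[(a)]
\item If $M$ runs in time $T(n)=\oo(n\log n)$, then $G$ is finite.
\item If $G_m$ has at most $m/2$ vertices, then $G_m=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a trace \emph{thin} if no vertex occurs in it more than twice. Given an edge $e$ of a trace, delete cycles from the part before $e$ and from the part after $e$ until neither part repeats a vertex. By Lemma~\ref{splice} the resulting route is again a trace. Hence:
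\begin{center}
\emph{every edge of a trace lies on a thin trace made of edges of that trace.}
\end{center}

(a) Consider a thin trace of size $(n,t)$ with $n\geq4$, and put $\ell=\lfloor\log_q(n/4)\rfloor$. Fewer than $q^\ell\leq n/4$ sequences of states are shorter than $\ell$, and each occurs at most twice. So at least $n/2$ of the $s_i$ have length at least $\ell$, and \eqref{time} gives
$$T(n)\geq t\geq\frac n2\left\lfloor\log_q\frac n4\right\rfloor.$$
This holds for only finitely many $n$. Hence there are only finitely many runs with a thin trace, and their traces contain all edges of $G$.

(b) Suppose not. Among the runs whose trace has an edge $e\notin G_m$, choose $\rho$ with the fewest steps. At most one of the distinct crossing sequences of $\rho$ is not a vertex of $G_m$. Indeed, if $\rho$ has no steps, then all of them are empty. Otherwise, dropping the last step changes at most one $s_i$ and leaves a run whose trace lies in $G_m$.

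Since $\alpha$ and $\omega$ are among the vertices of $G_m$, the run $\rho$ has at most $m/2$ distinct crossing sequences. So $e$ lies on a thin trace with at most $m$ inner vertices. This is the trace of a run on an input of length at most $m$, whence $e\in G_m$, a contradiction.
\end{proof}

\paragraph{Proof of Theorem~\ref{main}.}
Given $M$, proceed as follows.
\begin{enumerate}[(i)]
\item If $M$ makes more than $T(0)$ steps on $\epsilon$, \textbf{return 0}.
\item For $m=1,2,\ldots$, simulate $M$ on every input of length $m$ for at most $\lfloor T(m)\rfloor+1$ steps. If it makes more than $T(m)$ steps on one of them, \textbf{return 0}. Otherwise all runs on inputs of length at most $m$ are now known, so build $G_m$. If $G_m$ has at most $m/2$ vertices, go to Step~(iii).
\item If some route in $G_m$ has a violating size, \textbf{return 0}. Otherwise \textbf{return 1}.
\end{enumerate}

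The loop ends. If $M$ does not run in time $T(n)$, the algorithm either leaves the loop early or reaches an input that shows this. If $M$ does run in time $T(n)$, then $G$ is finite by Lemma~\ref{stop}(a), and the loop ends at the latest when $m$ is twice the number of vertices of $G$.

The answer is correct. This is clear in Steps~(i) and~(ii). In Step~(iii) we have $G_m=G$ by Lemma~\ref{stop}(b), so by Lemma~\ref{splice} the sizes of routes in $G_m$ are exactly the sizes of runs. It remains to carry out Step~(iii).

\begin{lemma}
\label{walks}
If $G$ is finite and given, we can decide whether some route has a violating size.
\end{lemma}

\begin{proof}
Let $N$ be the number of vertices of $G$. The size of a cycle is the pair (number of edges, total weight). Inserting a cycle into a route adds its size to that of the route.

For a route $R$, let $(A_0,B_0)$ be its size, and let $(A_1,B_1),\ldots,(A_k,B_k)$ be the sizes of the cycles of $G$ that have at most $N$ edges and share a vertex with $R$. All $A_j$ are positive. Let $\Lambda(R)$ be the set~\eqref{linearset} for these pairs. It contains the size of $R$. Each of its elements is the size of a route, since each of the cycles can be inserted into $R$ any number of times.

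Suppose $R$ has at least $N^2$ inner vertices, and split the first $N^2$ of them into $N$ blocks of $N$ consecutive ones. At most $N-2$ distinct vertices are inner. So some block contains no first occurrence of a vertex in $R$, and some vertex occurs twice in this block. Delete the cycle between these two occurrences. The cycle has fewer than $N$ edges, and the shorter route $R'$ visits the same set of vertices as $R$. Thus $R$ and $R'$ give the same pairs $(A_1,B_1),\ldots,(A_k,B_k)$, and the size of $R$ is that of $R'$ plus one of these pairs. Hence $\Lambda(R)\subseteq\Lambda(R')$.

Repeating the deletion, we see that the set of sizes of all routes is the union of the sets $\Lambda(R)$ over the routes $R$ with fewer than $N^2$ inner vertices. We list these finitely many routes and test each $\Lambda(R)$ for a violating pair, using the manageability of $T$.
\end{proof}

This completes the proof of Theorem~\ref{main}.\hfill$\square$

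\paragraph{Two remarks.}
Determinism was not used. For a nondeterministic machine, with the time bound imposed on all computations, let a run be an input with any legal sequence of steps from the initial configuration, and let the simulations follow all branches. The proof is then unchanged.

The hypothesis of Theorem~\ref{main} is strictly weaker than the one in~\cite{gajser}. Let $h:\NN\to\NN$ be a computable injection with undecidable range, let $L(n)=\lceil\log_2(n+2)\rceil$, and put
$$T(n)=(n+1)\left(\left\lceil\sqrt{L(n)}\right\rceil+\left\lceil\frac{L(n)}{h(n)+1}\right\rceil\right).$$
A computable function $T:\NN\to\NN$ for which $T(n)/n$ computably converges to $\infty$ is manageable~\cite[Proposition~2.3]{gajser}, and this applies here. Also $T(n)=\oo(n\log n)$, because $h(n)\to\infty$. But $n\log_2 n/T(n)\leq h(n)+1$. If the left side computably converged to $\infty$, then for each $y$ we could compute a point beyond which $h(n)>y$, and so decide the range of $h$.

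\end{document}
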